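\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\subsol}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uppers}{USC}
\newcommand{\lowers}{LSC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Oblique transmission problems: A short proof of well-posedness]{Fully nonlinear oblique transmission problems:\\ A short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erneta's existence and uniqueness theorem for fully nonlinear elliptic transmission problems with an oblique condition on a flat interface.
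The comparison principle follows from doubling the tangential variables and testing with two explicit piecewise quadratic functions.
A single global barrier makes subsolutions strict and controls the boundary values on the whole sphere.
No ABP estimate for transmission problems, auxiliary Dirichlet problem, or regularity theorem is needed.
The only PDE result we quote is the classical Jensen--Ishii maximum principle, applied away from the interface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a transmission problem, two elliptic equations hold on opposite sides of a hypersurface and are coupled by a first order condition on it.
The main obstacle to a viscosity theory is the comparison principle on this hypersurface, where sub- and supersolutions need not have normal derivatives.
The usual remedy is to replace them by functions that do, using boundary regularity theory.
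We show that, for a flat interface, difference quotients can play the role of these derivatives, and that the question of well-posedness then becomes elementary.

\subsection{Framework and motivation}

The unit ball $B_1 \subset \R^n$ is divided into the \emph{phases} $B_1^{\pm} = B_1 \cap \{\pm x_n > 0\}$ and the \emph{interface} $T_1 = B_1 \cap \{x_n = 0\}$.
Writing $u^{\pm}$ for the restriction of $u$ to $B_1^{\pm} \cup T_1$, we study the problem
\begin{equation}
\label{eq:main}
\begin{cases}
F^{\pm}(D^2u) = f^{\pm}(x) & \text{ in } B_1^{\pm},\\
G(\nabla u^{+}, \theta \nabla u^{-}) = g(x) & \text{ on } T_1,\\
u = \phi & \text{ on } \partial B_1,
\end{cases}
\end{equation}
where $0 \leq \theta \leq 1$.
Such systems model controlled diffusions that, on hitting the interface, may be pushed into either phase or along the interface.
The last possibility is the reason why $G$ depends on the tangential derivatives as well as the normal ones.

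\medskip

As in~\cite{E1}, we call $\{F^{\pm}, G\}$ \emph{uniformly elliptic} if there are $0 < \lambda \leq \Lambda$ and $\mu \geq 0$ such that
\begin{equation}
\label{ell:F}
\lambda \|N\| \leq F^{\pm}(M+N) - F^{\pm}(M) \leq \Lambda \|N\|
\end{equation}
for all symmetric matrices $M$, $N$ with $N \geq 0$, and
\begin{equation}
\label{ell:G}
\begin{split}
\lambda \eta_n^{+} - \Lambda \eta_n^{-} - \mu (|\eta'^{+}| + |\eta'^{-}|)
&\leq G(\xi^{+} + \eta^{+}, \xi^{-} + \eta^{-}) - G(\xi^{+}, \xi^{-})\\
&\leq \Lambda \eta_n^{+} - \lambda \eta_n^{-} + \mu (|\eta'^{+}| + |\eta'^{-}|)
\end{split}
\end{equation}
for all $\xi^{\pm} \in \R^n$ and $\eta^{\pm} = (\eta'^{\pm}, \eta_n^{\pm}) \in \R^{n-1} \times [0,\infty)$.

\subsection{State of the art}

For the classical theory in divergence form, see the book of Borsuk~\cite{B}.
Viscosity solutions of fully nonlinear transmission problems were studied by De~Silva-Ferrari-Salsa~\cite{DFSfb,DFS} and Soria~Carro-Stinga~\cite{SS}, with an interface condition that is linear and involves only normal derivatives.
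Degenerate and parabolic variants appear in~\cite{GJ,JS}.
Erneta~\cite{E1} introduced the nonlinear oblique problem~\eqref{eq:main} and proved that it is well posed, and the corresponding regularity theory is in~\cite{E2}.
More recently, Ferrari-Giovagnoli-Jesus~\cite{FGJ} treated a linear parabolic problem with tangential and time derivatives in the interface condition.

\medskip

The proof in~\cite{E1}, which extends the scheme of~\cite{DFS,SS}, is the only one we know for~\eqref{eq:main}.
It first establishes an Alexandrov-Bakelman-Pucci (ABP) estimate for oblique transmission problems.
To compare a subsolution and a supersolution, it regularizes them tangentially and finds a contact point where both traces are twice differentiable.
The two functions are then replaced by solutions of Dirichlet problems in half-balls, which calls for a second regularization and a passage to the limit.
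The pointwise boundary estimate of Ma-Wang~\cite{MW} finally provides normal derivatives that can be inserted into $G$.
Existence follows from Perron's method, with two families of boundary barriers.

\medskip

Our argument is closer in spirit to work on junctions and nonlinear boundary conditions.
Lions-Souganidis~\cite{LS} prove comparison for Kirchhoff conditions by reducing to the normal variable and comparing one-sided slopes.
Forcadel-Imbert-Monneau~\cite{FIM} double variables and then blow up the subsolution and the supersolution at their respective points.
Barles-Chasseigne~\cite{BC} extend this ``twin blow-up'' to second order equations with Ventcell boundary conditions, using ellipticity in the normal direction and different normal and tangential scales.
Lemma~\ref{lem:key} below also works at two points and on two scales, but it needs no blow-up limit and no Jensen--Ishii lemma on the interface.

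\subsection{Main result}

We give a new proof of the following theorem, in its original generality.

\begin{thm}[Existence and uniqueness -- Theorem~1.1 in~\cite{E1}]
\label{thm:main}
Assume~\eqref{ell:F} and~\eqref{ell:G}.
For every $0 \leq \theta \leq 1$, $f^{\pm} \in C(\overline{B}_1^{\pm})$, $g \in C(\overline{T}_1)$, and $\phi \in C(\partial B_1)$, problem~\eqref{eq:main} has exactly one viscosity solution $u \in C(\overline{B}_1)$.
\end{thm}

The simplification comes from two observations.

\medskip

The first concerns comparison on the interface (Lemma~\ref{lem:key}).
After doubling the tangential variables and subtracting quadratic polynomials, the subsolution and the supersolution are separated by a constant on each horizontal hyperplane.
We take such constants at the heights $0$ and $\pm \tau$ and interpolate linearly between them.
In a thin cylinder, the bulk equations turn this interpolant into test functions for both the subsolution and the supersolution.
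Their slopes need not converge as $\tau \downarrow 0$, but they differ by $O(\tau)$, which suffices because $G$ is Lipschitz.
This takes the place of both regularizations, the Dirichlet replacements, and the boundary estimate.

\medskip

The second is that one explicit strict supersolution vanishes on the entire sphere (Lemma~\ref{lem:barrier}).
It takes the place of the ABP estimate and of both families of boundary barriers.
Its form, a small power of a radius times an exponential function of an angle, comes from the barriers of Miller~\cite{M} and Lieberman~\cite{L} and their two-phase version in~\cite[Lemma~5.2]{E1}.
What we change is the choice of radius and angle, which we adapt to the ball.

\medskip

Existence then follows from Ishii's version of Perron's method~\cite{IPerron}, as in~\cite{SS,E1}, and we include the details.
We use no result on transmission problems from the literature.
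We do not reprove the ABP estimate or the extremal inequalities for differences of solutions~\cite[Theorems~3.1 and~4.3]{E1}.
These remain important for the regularity theory, but Theorem~\ref{thm:main} does not require them.

\subsection{Notation}

Points are written $x = (x', x_n) \in \R^{n-1} \times \R$, and $\nabla'$ is the gradient in $x'$.
The space $\scal_n$ of symmetric matrices carries its usual order and the operator norm, and $I' = I - e_n \otimes e_n$.
The classes $\uppers$ and $\lowers$ consist of the real-valued upper and lower semicontinuous functions.
The upper and lower semicontinuous envelopes of a bounded function $u$ on $\overline{B}_1$ are $u^{\star}$ and $u_{\star}$.

\subsection{Outline}

Section~\ref{sec:visc} recalls the definition of solution.
We construct the barrier in Section~\ref{sec:barrier}, prove uniqueness in Section~\ref{sec:comp}, and prove existence in Section~\ref{sec:perron}.

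\section{Viscosity solutions to transmission problems}
\label{sec:visc}

The hypotheses of Theorem~\ref{thm:main} are in force from now on.
We begin by writing~\eqref{eq:main} as a single equation.

\begin{defn}[Admissible function]
A continuous function $\varphi$ on an open subset of $B_1$ is \emph{admissible} if each of $\varphi^{\pm}$ is $C^2$ off the interface and locally $C^{1,1}$ up to the interface.
\end{defn}

On $T_1$, we collect the tangential gradient of an admissible function and its derivatives into the two phases in the vector
\[
\partial \varphi := (\nabla' \varphi, \, \varphi^{+}_{x_n}, \, -\varphi^{-}_{x_n}) \in \R^{n-1} \times \R \times \R.
\]
For example, $\partial |x_n| = \ee := (0,1,1)$.
Let $H(p, a^{+}, a^{-}) := G\big( (p, a^{+}), \theta (p, -a^{-}) \big)$, and set
\[
\ecal[\varphi] :=
\begin{cases}
F^{\pm}(D^2 \varphi) & \text{ in } B_1^{\pm},\\
H(\partial \varphi) & \text{ on } T_1,
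\end{cases}
\qquad \qquad
f :=
\begin{cases}
f^{\pm} & \text{ in } B_1^{\pm},\\
g & \text{ on } T_1.
\end{cases}
\]
The equations in~\eqref{eq:main} now read $\ecal[u] = f$ in $B_1$.
The function $f$ is bounded, and it is uniformly continuous on each of the three sets $B_1^{+}$, $B_1^{-}$, and $T_1$.

\begin{defn}[Viscosity solutions]
A function $u \in \uppers(B_1)$ is a \emph{subsolution}, written $\ecal[u] \geq f$, if $\ecal[\varphi](x_0) \geq f(x_0)$ whenever $\varphi$ is admissible near $x_0 \in B_1$ and $u - \varphi$ has a local maximum at $x_0$.
\emph{Supersolutions} $v \in \lowers(B_1)$, written $\ecal[v] \leq f$, are defined with local minima and the opposite inequality.
A \emph{viscosity solution} of~\eqref{eq:main} is a function $u \in C(\overline{B}_1)$ that has both properties and equals $\phi$ on $\partial B_1$.
\end{defn}

Adding a constant to $\varphi$ and multiplying by a cutoff shows that this is the definition used in~\cite{E1}.

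\medskip

We need only the following properties of the operators:
\begin{enumerate}[label=(S\arabic*)]
\item \label{S1} $F^{\pm}$ and $H$ are Lipschitz, with some constant $L$;
\item \label{S2} $F^{\pm}$ is nondecreasing, and $H(p,a^{+},a^{-})$ is nondecreasing in $a^{+}$ and in $a^{-}$;
\item \label{S3} for all $M \in \scal_n$, $\xi \in \R^n$, $q \in \R^{n+1}$, and $s \geq 0$,
\[
F^{\pm}(M - s\, \xi \otimes \xi) \leq F^{\pm}(M) - \lambda s |\xi|^2
\qquad \text{ and } \qquad
H(q - s \ee) \leq H(q) - \lambda s.
\]
\end{enumerate}
For $F^{\pm}$ they follow from~\eqref{ell:F}, using $N \leq \|N\| I$ for~\ref{S1}.
For $H$ they follow from~\eqref{ell:G} by varying one argument at a time.
The term $-\lambda s$ in~\ref{S3} comes from $a^{+}$ alone, so the case $\theta = 0$ is included.

\begin{rem}
\label{rem:basic}
We will use three immediate facts.
\begin{enumerate}[label=(\roman*)]
\item If $\psi$ and $\varphi$ are admissible and $\psi - \varphi$ has a local maximum at $x_0$, then $\ecal[\psi](x_0) \leq \ecal[\varphi](x_0)$ by~\ref{S2}.
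Hence an admissible function that satisfies $\ecal[\psi] \geq f$ (or $\ecal[\psi] \leq f$) pointwise also does so in the viscosity sense.
\item The maximum of two subsolutions is a subsolution.
\item The operator $\varphi \mapsto -\ecal[-\varphi]$ again satisfies \ref{S1}--\ref{S3}.
\end{enumerate}
\end{rem}

The next lemma is needed only for Perron's method.
It rests on a standard perturbation, also used in~\cite[Lemma~2.6]{E1}.

\begin{lem}
\label{lem:strict}
Let $\varphi$ be admissible near $x_0 \in B_1$, with $\ecal[\varphi](x_0) < f(x_0)$.
Then there is a function $\psi$, admissible near $x_0$, such that on every sufficiently small ball $B$ centered at $x_0$
\[
\psi(x_0) = \varphi(x_0), \qquad \psi > \varphi \ \text{ on } \overline{B} \setminus \{x_0\}, \qquad \ecal[\psi] < f \ \text{ in } B.
\]
The same holds with all three inequalities reversed.
\end{lem}

\begin{proof}
Let $\psi_0 = \varphi + |x - x_0|^4$.
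If $x_0 \notin T_1$, then $\psi = \psi_0$ works by continuity.
If $x_0 \in T_1$, let
\[
\psi = \psi_0 + \vep |x_n| - K x_n^2.
\]
On $T_1$ we have $\partial \psi = \partial \psi_0 + \vep \ee$, so we can fix $\vep > 0$, independent of $K$, with $H(\partial \psi) < g$ near $x_0$.
Off $T_1$ we have $D^2 \psi = D^2 \psi_0 - 2K e_n \otimes e_n$, and $D^2 \psi_0$ is bounded near $x_0$.
By~\ref{S3}, we can fix $K > 0$ with $F^{\pm}(D^2 \psi) < f^{\pm}$ near $x_0$.
Finally, $\psi \geq \psi_0$ where $|x_n| \leq \vep/K$.
The reversed statement follows from Remark~\ref{rem:basic}~(iii).
\end{proof}

\section{The global barrier}
\label{sec:barrier}

The following function is the only barrier for the ball that we need.

\begin{lem}[Global barrier]
\label{lem:barrier}
There is a function $h \in C(\overline{B}_1)$, admissible in $B_1$ and vanishing on $\partial B_1$, such that
\begin{equation}
\label{eq:barrier}
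\ecal[\varphi + s h] \leq \ecal[\varphi] - s
\end{equation}
pointwise, for every admissible $\varphi$ and every $s \geq 0$.
\end{lem}

\begin{proof}
Define smooth functions $0 < r \leq 2$ and $|\omega| < \pi/2$ in $B_1$ by
\[
r e^{i \omega} = Z := 1 - |x|^2 + 2 i x_n,
\]
so that $\omega$ has the sign of $x_n$.
For $\beta \geq 1$ and $0 < \alpha \leq 1$ to be chosen, let
\[
h := r^{\alpha} \zeta, \qquad \zeta := e^{\beta \pi/2} - e^{\beta |\omega|}.
\]
This function is admissible, and both factors are bounded.
As $x$ approaches a point of $\partial B_1$, we have $r \to 0$ if that point lies on $\{x_n = 0\}$, and $|\omega| \to \pi/2$ otherwise.
Thus $h$ extends continuously by zero to $\partial B_1$.

\medskip

With $d = 1 - |x|^2$, we have $\nabla \omega = 2 r^{-2} (d\, e_n + 2 x_n x)$ and
\[
|d\, e_n + 2 x_n x|^2 = d^2 + 4 x_n^2 (d + |x|^2) = r^2.
\]
Therefore
\begin{equation}
\label{eq:angle}
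|\nabla \omega| = 2/r \quad \text{ in } B_1, \qquad \qquad \nabla \omega = (2/r)\, e_n \quad \text{ on } T_1.
\end{equation}
Since $\log r + i \omega = \log Z$ and $Z$ is a polynomial, the gradients of $\log r$ and $\omega$ are bounded by $C_0 r^{-1}$ and their Hessians by $C_0 r^{-2}$, where $C_0 = C_0(n)$.
Next,
\begin{equation}
\label{eq:zeta}
D^2 \zeta = - \beta e^{\beta |\omega|} \big( \beta\, \nabla \omega \otimes \nabla \omega \pm D^2 \omega \big) \quad \text{ in } B_1^{\pm},
\qquad
\partial \zeta = - 2 \beta r^{-1} \ee \quad \text{ on } T_1.
\end{equation}
Every derivative of $r^{\alpha} = e^{\alpha \log r}$ carries a factor $\alpha$.
Hence, with $C_1 = C_1(n,\beta)$,
\begin{equation}
\label{eq:error}
\|D^2 h - r^{\alpha} D^2 \zeta\| \leq C_1 \alpha\, r^{\alpha - 2} \quad \text{ in } B_1^{\pm},
\qquad
|\partial h - r^{\alpha} \partial \zeta| \leq C_1 \alpha\, r^{\alpha - 1} \quad \text{ on } T_1.
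\end{equation}

\medskip

We apply~\ref{S3} to the terms containing $\nabla \omega \otimes \nabla \omega$ and $\ee$, and~\ref{S1} to the others.
By \eqref{eq:angle}--\eqref{eq:error},
\[
\ecal[\varphi + s h] - \ecal[\varphi] \leq
\begin{cases}
- s\, r^{\alpha - 2} \big[ \beta e^{\beta |\omega|} (4 \lambda \beta - L C_0) - L C_1 \alpha \big] & \text{ in } B_1^{\pm},\\[2pt]
- s\, r^{\alpha - 1} \big[ 2 \lambda \beta - L C_1 \alpha \big] & \text{ on } T_1.
\end{cases}
\]
Choose first $\beta$ with $2 \lambda \beta \geq L C_0 + 5$, and then $\alpha$ with $L C_1 \alpha \leq 1$.
Both brackets are then at least $4$, and both powers of $r$ are at least $1/4$ because $r \leq 2$.
This proves~\eqref{eq:barrier}.
\end{proof}

\begin{rem}
Up to normalization, $\omega$ is the angle of the classical toroidal coordinates: its nonzero level sets are the spherical caps spanning the equator.
The related map of a half-ball onto a slab was used by Feehan~\cite{F} for a degenerate linear problem with mixed boundary conditions.
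\end{rem}

\section{Comparison principle and uniqueness}
\label{sec:comp}

The aim of this section is the following result.

\begin{thm}[Comparison principle]
\label{thm:comp}
Let $u \in \uppers(\overline{B}_1)$ and $v \in \lowers(\overline{B}_1)$ satisfy $\ecal[u] \geq f$ and $\ecal[v] \leq f$ in $B_1$.
If $u \leq v$ on $\partial B_1$, then $u \leq v$ on $\overline{B}_1$.
\end{thm}

Inside each phase, we use the maximum principle of Jensen~\cite{J} and Ishii~\cite{I} for a single equation without interface.

\begin{prop}[Jensen, Ishii]
\label{prop:JI}
Let $F \colon \scal_n \to \R$ be nondecreasing and $L$-Lipschitz, and let $f_1$, $f_2$ be continuous in an open set $\Omega \subset \R^n$.
Let $u \in \uppers(\Omega)$ and $v \in \lowers(\Omega)$ satisfy $F(D^2 u) \geq f_1$ and $F(D^2 v) \leq f_2$ in the usual viscosity sense.
If $u - v$ has a local maximum at $x_0 \in \Omega$, then $f_1(x_0) \leq f_2(x_0)$.
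\end{prop}

\begin{proof}
We recall how to read this off from~\cite{CIL}.
Replacing $u$ by $u - |x - x_0|^4$ and $f_1$ by $f_1 - 12 L |x - x_0|^2$, we may assume that the maximum is strict.
By~\cite[Lemma~3.1]{CIL}, the functions $u(x) - v(y) - \frac{j}{2} |x-y|^2$ have local maximum points $(x_j, y_j) \to (x_0, x_0)$ as $j \to \infty$.
By~\cite[Theorem~3.2]{CIL}, there are matrices $X_j \leq Y_j$ such that $(j(x_j - y_j), X_j)$ lies in the closed superjet of $u$ at $x_j$ and $(j(x_j - y_j), Y_j)$ lies in the closed subjet of $v$ at $y_j$.
Thus $f_1(x_j) \leq F(X_j) \leq F(Y_j) \leq f_2(y_j)$, and we let $j \to \infty$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lem}[Tangential doubling]
\label{lem:key}
Let $\delta, k > 0$, and let $u \in \uppers(B_1)$ and $v \in \lowers(B_1)$ satisfy $\ecal[u] \geq f + \delta$ and $\ecal[v] \leq f$.
Suppose that $(\hat{x}, \hat{y})$ maximizes
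\[
u(x) - v(y) - \frac{k}{2} |x - y|^2
\qquad \text{ over } \quad \{(x,y) \in B_1 \times B_1 \colon x_n = y_n\}.
\]
Then $f(\hat{x}) + \delta \leq f(\hat{y})$.
\end{lem}

\begin{proof}
If $\hat{x}_n = \hat{y}_n \neq 0$, the two points lie in the same phase, and $u - v(\cdot + \hat{y} - \hat{x})$ has a local maximum at $\hat{x}$.
Proposition~\ref{prop:JI} then gives the claim.
We may therefore assume that $\hat{x}, \hat{y} \in T_1$.

\medskip

\noindent
\textbf{Step 1.} \emph{Separation on horizontal slices.}
Fix $\rho > 0$ with $B_{2\rho}(\hat{x}) \cup B_{2\rho}(\hat{y}) \subset B_1$, and let $p = k(\hat{x}' - \hat{y}')$.
For $|z| < 2\rho$, define
\begin{align*}
U(z) &:= u(\hat{x} + z) - u(\hat{x}) - p \cdot z' - k |z'|^2,\\
V(z) &:= v(\hat{y} + z) - v(\hat{y}) - p \cdot z' + k |z'|^2.
\end{align*}
Comparing $(\hat{x}, \hat{y})$ with $(\hat{x} + z, \hat{y} + w)$ and using $\frac{1}{2} |z' - w'|^2 \leq |z'|^2 + |w'|^2$, we find
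\begin{equation}
\label{eq:slices}
U(z) \leq V(w) \qquad \text{ whenever } z_n = w_n.
\end{equation}
As $U(0) = V(0) = 0$, this gives $U \leq 0 \leq V$ on $\{z_n = 0\}$.
By semicontinuity and compactness, for every sufficiently small $\tau \in (0,\rho)$ we then have
\begin{equation}
\label{eq:thin}
U \leq \rho^2/2 \quad \text{ and } \quad V \geq - \rho^2/2
\qquad \text{ on } Q := \{|z'| \leq \rho, \ |z_n| \leq \tau\}.
\end{equation}
For such $\tau$, define two slopes and a piecewise linear function by
\[
a^{\pm} := \frac{1}{\tau} \max \Big\{ - \frac{\rho^2}{2}, \ \max_{|z'| \leq \rho} U(z', \pm \tau) \Big\},
\qquad
\ell(z) := a^{\pm} |z_n| \quad \text{ for } \pm z_n \geq 0.
\]
From~\eqref{eq:slices} and~\eqref{eq:thin} we obtain
\begin{equation}
\label{eq:ell}
|\ell| \leq \rho^2/2 \quad \text{ on } Q,
\qquad \qquad
U \leq \ell \leq V \quad \text{ on } Q \cap \big\{ z_n \in \{-\tau, 0, \tau\} \big\}.
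\end{equation}

\medskip

\noindent
\textbf{Step 2.} \emph{Two test functions.}
By~\ref{S3}, there is $K > 0$, independent of $\tau$, such that the matrix $N := 2(k+1) I' - 2K e_n \otimes e_n$ satisfies
\begin{equation}
\label{eq:K}
F^{\pm}(N) < \inf f \qquad \text{ and } \qquad F^{\pm}(-N) > \sup f.
\end{equation}
Let $b(z) := |z'|^2 + K |z_n| (\tau - |z_n|)$.
We claim that
\begin{equation}
\label{eq:trap}
U \leq \ell + b \qquad \text{ and } \qquad V \geq \ell - b \qquad \text{ on } Q.
\end{equation}
On the three slices $z_n \in \{-\tau, 0, \tau\}$, this follows from~\eqref{eq:ell} and $b \geq 0$.
On the lateral side $|z'| = \rho$, it follows from~\eqref{eq:thin},~\eqref{eq:ell}, and $b \geq \rho^2$.
So a positive maximum of $U - \ell - b$ over $Q$ would be attained at an interior point $z$ with $z_n \neq 0$.
Then $u$ minus a quadratic polynomial with Hessian $N$ would have a local maximum at $\hat{x} + z \in B_1^{\pm}$, which is impossible by~\eqref{eq:K}.
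A negative minimum of $V - \ell + b$ is excluded in the same way, the Hessian being $-N$.
This proves~\eqref{eq:trap}.

\medskip

\noindent
\textbf{Step 3.} \emph{The transmission condition.}
Both inequalities in~\eqref{eq:trap} are equalities at $z = 0$.
Thus the admissible functions
\[
p \cdot z' + \ell(z) + \big( k |z'|^2 + b(z) \big)
\qquad \text{ and } \qquad
p \cdot z' + \ell(z) - \big( k |z'|^2 + b(z) \big)
\]
test $u(\hat{x} + z)$ from above and $v(\hat{y} + z)$ from below, respectively, at $z = 0$.
With $q = (p, a^{+}, a^{-})$, this yields
\[
H(q + K \tau \ee) \geq f(\hat{x}) + \delta
\qquad \text{ and } \qquad
H(q - K \tau \ee) \leq f(\hat{y}).
\]
Subtracting and using~\ref{S1}, we get $f(\hat{x}) + \delta - f(\hat{y}) \leq 2 \sqrt{2}\, L K \tau$.
Although $q$ depends on $\tau$, the constants $L$ and $K$ do not, and we conclude by letting $\tau \downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
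It suffices to show that $u_{\delta} := u - \delta h \leq v$ for every $\delta > 0$.
Note that $u_{\delta} \leq v$ on $\partial B_1$.
Moreover $\ecal[u_{\delta}] \geq f + \delta$, because if $u_{\delta} - \varphi$ has a local maximum at $x_0$, then~\eqref{eq:barrier} gives
\[
f(x_0) \leq \ecal[\varphi + \delta h](x_0) \leq \ecal[\varphi](x_0) - \delta.
\]

Suppose that $m := \max_{\overline{B}_1} (u_{\delta} - v) > 0$.
For each integer $k \geq 1$, let $(x^k, y^k)$ maximize $u_{\delta}(x) - v(y) - \frac{k}{2} |x - y|^2$ over the compact set $\{(x,y) \in \overline{B}_1 \times \overline{B}_1 \colon x_n = y_n\}$.
This set contains the diagonal, so
\[
u_{\delta}(x^k) - v(y^k) \geq m + \frac{k}{2} |x^k - y^k|^2.
\]
The left-hand side is bounded above, hence $|x^k - y^k| \to 0$.
Along a subsequence, both points converge to some $\bar{x}$, and $u_{\delta}(\bar{x}) - v(\bar{x}) \geq m$ by semicontinuity.
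Therefore $\bar{x} \in B_1$, and for large $k$ in this subsequence Lemma~\ref{lem:key} gives
\[
\delta \leq f(y^k) - f(x^k).
\]
Since $x^k_n = y^k_n$, the two points belong to the same one of the sets $B_1^{+}$, $B_1^{-}$, $T_1$, on each of which $f$ is uniformly continuous.
The right-hand side thus tends to zero, a contradiction.
\end{proof}

Applying Theorem~\ref{thm:comp} to two solutions, in both orders, we obtain:

\begin{cor}[Uniqueness]
\label{cor:unique}
Problem~\eqref{eq:main} has at most one viscosity solution.
\end{cor}

\section{Existence of viscosity solutions via Perron's method}
\label{sec:perron}

Together with Corollary~\ref{cor:unique}, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}[Existence]
Let $\subsol$ be the set of all $v \in \uppers(\overline{B}_1)$ such that $\ecal[v] \geq f$ in $B_1$ and $v \leq \phi$ on $\partial B_1$.
Then $u := \sup_{v \in \subsol} v$ is a viscosity solution of~\eqref{eq:main}.
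\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{Boundary values.}
Given $\vep > 0$, take a polynomial $P$ with $|P - \phi| \leq \vep$ on $\partial B_1$.
Let $s := \sup_{B_1} |\ecal[P] - f| < \infty$ and
\[
\underline{w} := P - \vep - s h, \qquad \overline{w} := P + \vep + s h.
\]
Applying~\eqref{eq:barrier} with $\varphi = \underline{w}$ and with $\varphi = P$ gives
\[
\ecal[\underline{w}] \geq \ecal[P] + s \geq f
\qquad \text{ and } \qquad
\ecal[\overline{w}] \leq \ecal[P] - s \leq f.
\]
Also $\underline{w} \leq \phi \leq \overline{w}$ on $\partial B_1$.
Hence $\underline{w} \in \subsol$ by Remark~\ref{rem:basic}~(i), and every element of $\subsol$ lies below $\overline{w}$ by Theorem~\ref{thm:comp}.
As $\underline{w}$ and $\overline{w}$ are continuous, it follows that $\underline{w} \leq u_{\star} \leq u^{\star} \leq \overline{w}$ on $\overline{B}_1$.
In particular $u$ is bounded and, since $\vep$ is arbitrary,
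\begin{equation}
\label{eq:bdy}
u_{\star} = u^{\star} = \phi \qquad \text{ on } \partial B_1.
\end{equation}

\medskip

\noindent
\textbf{Step 2.} \emph{$u^{\star}$ is a subsolution.}
If not, there are $x_0 \in B_1$ and an admissible $\varphi$ with $\varphi \geq u^{\star}$ near $x_0$, $\varphi(x_0) = u^{\star}(x_0)$, and $\ecal[\varphi](x_0) < f(x_0)$.
Take $\psi$ and $B \Subset B_1$ from Lemma~\ref{lem:strict}, with $\varphi \geq u^{\star}$ on $\overline{B}$, and let $\eta := \min_{\partial B} (\psi - \varphi) > 0$.
For $v \in \subsol$, the function $v - \psi$ has no local maximum in $B$, because $\ecal[\psi] < f$ there.
Its maximum over $\overline{B}$ is therefore attained on $\partial B$, and so $v \leq \psi - \eta$ in $B$.
Taking the supremum over $v$ and then the envelope gives $u^{\star}(x_0) \leq \psi(x_0) - \eta = u^{\star}(x_0) - \eta$, which is absurd.

By~\eqref{eq:bdy}, we now know that $u^{\star} \in \subsol$.
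Hence $u = u^{\star} \in \subsol$.

\medskip

\noindent
\textbf{Step 3.} \emph{$u_{\star}$ is a supersolution.}
If not, there are $x_0 \in B_1$ and an admissible $\varphi$ with $\varphi \leq u_{\star}$ near $x_0$, $\varphi(x_0) = u_{\star}(x_0)$, and $\ecal[\varphi](x_0) > f(x_0)$.
Take $\psi$ and $B \Subset B_1$ from the reversed form of Lemma~\ref{lem:strict}, with $\varphi \leq u_{\star}$ on $\overline{B}$.
For small $\eta > 0$, we have $\psi + \eta < \varphi \leq u$ at all points of $\overline{B}$ close to $\partial B$.
By Remark~\ref{rem:basic}~(i) and~(ii), the function equal to $\max\{u, \psi + \eta\}$ in $B$ and to $u$ elsewhere belongs to $\subsol$.
The definition of $u$ then forces $\psi + \eta \leq u$ in $B$.
This gives $u_{\star}(x_0) \geq \psi(x_0) + \eta = u_{\star}(x_0) + \eta$, again absurd.

\medskip

By Steps 2 and 3 and~\eqref{eq:bdy}, Theorem~\ref{thm:comp} yields $u^{\star} \leq u_{\star}$ on $\overline{B}_1$.
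Thus $u = u^{\star} = u_{\star}$ is continuous on $\overline{B}_1$ and solves~\eqref{eq:main}.
\end{proof}

\end{document}
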